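\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Cases}{\mathcal{S}}
\newcommand{\NSD}{\mathrm{NSD}}
\newcommand{\NWD}{\mathrm{NWD}}

\title{\scshape The comparative statics of dominance:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curello, Sinander and Whitmeyer characterised the payoff transformations that enlarge, and those that shrink, the set of undominated objects in every finite problem, where dominance is by mixtures and may be weak or strict. We give a short, self-contained proof of their full theorem. One test with three objects and two cases, averaged over the payoff level in one case, yields all of the concavity and convexity conclusions. Continuity, which the original proof establishes by a separate construction, comes out as a consequence of convexity. The analysis required does not go beyond the Riemann integral.
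\end{abstract}

\section{Introduction}

Discarding dominated options is a first step in the study of decisions, games and allocations. In each of these settings there are \emph{objects} to choose among (actions, say) and \emph{cases} in which to evaluate them (states, opponents' profiles, or individuals). Because an object may be dominated by a mixture, the undominated set depends on cardinal payoffs, and it can move when those payoffs are transformed.

Curello, Sinander and Whitmeyer (2026), henceforth CSW, determined which transformations always move it in the same direction. Such a transformation must act on each case separately. It shrinks the undominated sets exactly when it acts by convex and strictly increasing functions. Degenerate possibilities aside, it enlarges them exactly when it acts by concave and increasing functions. The difficulty lies in necessity, since the transformation is an arbitrary map, with no regularity assumed.

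This paper gives a simpler proof, built on two ideas. The first is to \emph{average.} With three objects and two cases, dominance is governed by the sign of a determinant. We hold the payoffs in one case fixed, place a small gamble in the other, and average the resulting inequality over that gamble's base payoff. On average, an increasing function is linear to first order, however irregular it may be. The second case therefore drops out, and what remains is the definition of concavity or convexity in the first case.

The second idea is to prove \emph{convexity before case-wiseness.} A transformation that shrinks the undominated sets has a natural case-wise approximation, read off from its values on constant vectors. An $\varepsilon$-shift of payoffs shows that the averaging argument applies to this approximation. So the approximation is convex, hence continuous, and this forces it to be exact.

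\subsection{Related literature}

The theorem is due to CSW, and theirs is the only earlier proof of which we are aware. For curvature, they combine Sierpi\'nski's (1920) theorem on midpoint concavity with a lemma proved using almost-everywhere differentiation (their appendices A and D). They then build counterexamples separately for each property, using generalised inverses and a further lemma on jumps to handle contraction (appendices E and F). Another construction rules out discontinuities of a transformation not yet known to be case-wise (appendix G). Proposition~\ref{prop} and the $\varepsilon$-shift below replace all of these steps. CSW's appendices also establish variants in which the set of contemplated cases is held fixed; those are not part of their main theorem, and we do not treat them.

We keep several of CSW's ingredients: the two-object tests for monotonicity, the use of three objects and two cases to detect curvature, and the sandwich inequality \eqref{eq:sandwich}. Their Lemma~1, which likewise uses a small gamble in a second case, is the closest antecedent of our averaging step. Sufficiency is the Jensen-inequality argument that they credit to Weinstein (2016) and to Battigalli, Cerreia-Vioglio, Maccheroni and Marinacci (2016).

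More distantly, comparing ratios of gains to losses is familiar from Pratt (1964) and Quah and Strulovici (2012). That an ordinal condition on two separate coordinates can force curvature is also the theme of Yaari (1977) and Debreu and Koopmans (1982) on additively separable quasiconcave or quasiconvex functions. Smoothing by a moving integral is a classical device, associated with Steklov. We use no result from these works.

\subsection{Roadmap}

Section~\ref{sec:background} collects the calculus that we need, and section~\ref{sec:setup} fixes notation. Section~\ref{sec:main} states the theorem and gives the averaging argument. Three brief appendices complete the proof.

\section{Background}
\label{sec:background}

We use Jensen's inequality for finite mixtures, and the fact that a convex function $\R\to\R$ is continuous. Written in terms of the middle one of three points, the definition of convexity of $f:\R\to\R$ reads
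\begin{equation}
\label{eq:convex}
b\,[f(r+a)-f(r)]\;\ge\; a\,[f(r)-f(r-b)]
\quad\text{for all $r\in\R$ and $a,b>0$.}
\end{equation}

A weakly increasing function is Riemann-integrable on compact intervals and has at most countably many discontinuities, and its indefinite integral has the function's value as derivative at each continuity point (Rudin, 1976, Theorems 6.9, 4.30 and 6.20). So if $g:\R\to\R$ is weakly increasing and non-constant, then we may pick continuity points $k<\ell$ with $g(k)<g(\ell)$, and
\begin{equation}
\label{eq:average}
G(w):=\int_k^\ell g(q+w)\,\mathrm{d}q=\int_{k+w}^{\ell+w}g
\qquad\text{has}\qquad
G'(0)=g(\ell)-g(k)>0 .
\end{equation}

\section{Setup}
\label{sec:setup}

The model and terminology are those of CSW.

\subsection{Environment}

Let $\Cases$ be a finite set of cases. A \emph{finite problem} $(X,S,U)$ consists of a non-empty finite set $X$ of objects, a non-empty set $S\subseteq\Cases$ of contemplated cases, and payoffs $U:X\times\Cases\to\R$. When we construct a problem, any payoffs left unspecified are zero.

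An object $z\in X$ is \emph{strictly dominated} if there is a probability distribution $p$ on $X$ whose advantage
\begin{equation}
\label{eq:advantage}
\sum_{x\ne z}p(x)\,[U(x,s)-U(z,s)]
\end{equation}
is positive for all $s\in S$. It is \emph{weakly dominated} if there is a $p$ whose advantage is non-negative for all $s\in S$ and positive for at least one. The objects that are not strictly dominated form the set $\NSD(X,S,U)$, and those that are not weakly dominated form $\NWD(X,S,U)$.

\subsection{Payoff transformations}

A \emph{transformation} is any map $\Phi:\R^\Cases\to\R^\Cases$. It turns $U$ into $\Phi\circ U$, which gives object $x$ the payoff vector $\Phi(U(x,\cdot))$. Given functions $\phi_s:\R\to\R$, we call $\Phi$ \emph{$(\phi_s)_{s\in\Cases}$-case-wise} if $\Phi_s(u)=\phi_s(u_s)$ for all $u\in\R^\Cases$ and $s\in\Cases$.

\subsection{Comparative-statics questions}

The properties to be characterised are that, in all finite problems,
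\begin{enumerate}[label=(P\arabic*),leftmargin=4em]
\item $\NSD(X,S,U)\subseteq\NSD(X,S,\Phi\circ U)$;
\item $\NWD(X,S,U)\subseteq\NWD(X,S,\Phi\circ U)$;
\item $\NSD(X,S,\Phi\circ U)\subseteq\NSD(X,S,U)$;
\item $\NWD(X,S,\Phi\circ U)\subseteq\NWD(X,S,U)$.
\end{enumerate}
To handle weak and strict dominance together, we introduce two further properties, again required of all finite problems:
\begin{enumerate}[leftmargin=4em]
\item[(E)] objects strictly dominated under $\Phi\circ U$ are weakly dominated under $U$;
\item[(C)] objects strictly dominated under $U$ are weakly dominated under $\Phi\circ U$.
\end{enumerate}
Since strict dominance entails weak dominance, each of the expansion properties (P1) and (P2) implies (E), and each of the contraction properties (P3) and (P4) implies (C).

\section{Main theorem}
\label{sec:main}

\begin{theorem}[CSW, Theorem 1]
\label{thm}
Let $2\le|\Cases|<\infty$, and let $\Phi:\R^\Cases\to\R^\Cases$ be arbitrary.
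\begin{enumerate}[label=(\alph*)]
\item (P1) is equivalent to $\Phi$ being $(\phi_s)_{s\in\Cases}$-case-wise for some weakly increasing functions $\phi_s$, of which either (i)~at most one is non-constant or (ii)~all are concave.
\item (P2) is equivalent to $\Phi$ being $(\phi_s)_{s\in\Cases}$-case-wise for some functions $\phi_s$ that are either (i)~all concave and strictly increasing or (ii)~all constant.
\item Each of (P3) and (P4) is equivalent to $\Phi$ being $(\phi_s)_{s\in\Cases}$-case-wise for some convex and strictly increasing functions $\phi_s$.
\end{enumerate}
\end{theorem}

Sufficiency is checked in appendix~\ref{app:suff}. Necessity begins with the problem that has one case $s$ and two objects, with payoff vectors $u,v\in\R^\Cases$. There, an object is dominated (in either sense) just when the other pays more in case $s$. Hence, for all $u$, $v$ and $s$,
\begin{align}
\text{under (E),}\qquad u_s\le v_s &\implies \Phi_s(u)\le\Phi_s(v), \label{eq:monE}\\
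\text{under (C),}\qquad u_s< v_s &\implies \Phi_s(u)<\Phi_s(v). \label{eq:monC}
\end{align}

The main task is to obtain curvature, which we do next for monotone case-wise transformations. Parts (a) and (b) follow in appendix~\ref{app:exp}, because \eqref{eq:monE} already makes $\Phi$ such a transformation. Part (c) follows in appendix~\ref{app:con}, by way of the case-wise approximation.

\subsection{Case-wise transformations}

\begin{proposition}
\label{prop}
Let $\Phi$ be $(\phi_s)_{s\in\Cases}$-case-wise with every $\phi_s$ weakly increasing, and let $s\ne t$ be cases such that $\phi_t$ is non-constant. Then (E) implies that $\phi_s$ is concave, and (C) implies that $\phi_s$ is convex.
\end{proposition}

The proof uses the following test, which compares the product of the gains from leaving an object with the product of the losses.

\begin{lemma}
\label{lem}
Let $X=\{x,y,z\}$ and $S=\{s,t\}$. Suppose that in cases $(s,t)$, the payoffs of $x$ and of $y$ minus those of $z$ are $(a,-d)$ and $(-b,c)$, respectively, where $a,b,c,d\ge0$. Call $D:=ac-bd$ the \emph{determinant} of the problem. If $D>0$, then $z$ is strictly dominated. If $z$ is weakly dominated, then $D\ge0$.
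\end{lemma}

\begin{proof}
If $D>0$, then mixing $x$ and $y$ in the proportions $(b+c):(a+d)$ yields the advantage $D/(a+b+c+d)>0$ in both cases. If $p$ weakly dominates $z$, then $p(x)+p(y)>0$, and weighting its two advantages by $c+d$ and $a+b$ gives
\[
0\le(c+d)\,[p(x)a-p(y)b]+(a+b)\,[p(y)c-p(x)d]=[p(x)+p(y)]\,D. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Write $f:=\phi_s$ and $g:=\phi_t$. Let $\sigma:=-1$ if we are assuming (E), and $\sigma:=1$ if we are assuming (C). The claim is that $\sigma f$ is convex. Fix $r\in\R$ and $a,b>0$, and put
\[
A:=f(r+a)-f(r),\qquad B:=f(r)-f(r-b).
\]
By \eqref{eq:convex}, we need to show that $\sigma(Ab-Ba)\ge0$.

Take any $c>0$ with $\sigma(c-b)>0$. For $q\in\R$ and $\delta>0$, consider the problem
\[
\begin{array}{c|cc}
 & s & t\\ \hline
x & r+a & q-\delta a\\
y & r-b & q+\delta c\\
z & r & q
\end{array}
\]
Its determinant is $D=\delta a(c-b)$, so $\sigma D>0$. As $f$ and $g$ are weakly increasing, Lemma~\ref{lem} applies to the transformed problem too, and there the determinant is
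\[
\widetilde D=A\,[g(q+\delta c)-g(q)]-B\,[g(q)-g(q-\delta a)].
\]
By the lemma, (C) says that $D>0$ implies $\widetilde D\ge0$, while (E) says that $\widetilde D>0$ implies $D\ge0$. Either way, $\sigma\widetilde D\ge0$.

This holds for every $q$. Integrating over $q\in[k,\ell]$, with $k$, $\ell$ and $G$ as in \eqref{eq:average}, and dividing by $\delta$, we find
\[
\sigma\left(A\,\frac{G(\delta c)-G(0)}{\delta}-B\,\frac{G(0)-G(-\delta a)}{\delta}\right)\ge0 .
\]
Letting $\delta\to0$ gives $\sigma(Ac-Ba)\,G'(0)\ge0$. Now divide by $G'(0)>0$ and let $c\to b$.
\end{proof}

\begin{remark}
The proofs of necessity in parts (a) and (c) use only (E) and (C). Thus (E) is in fact equivalent to (P1), and (C) to (P3) and (P4).
\end{remark}

\appendix

\section{Proof of sufficiency in Theorem~\ref{thm}}
\label{app:suff}

Let $\Phi$ be $(\phi_s)_{s\in\Cases}$-case-wise. Fix a finite problem, an object $z$, a mixture $p$ and a case $s\in S$, and write
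\[
u:=U(z,s),\qquad m:=\sum_{x\in X} p(x)U(x,s),\qquad M:=\sum_{x\in X} p(x)\phi_s(U(x,s)).
\]
If $\phi_s$ is concave, then $\phi_s(m)\ge M$ by Jensen's inequality. So $M>\phi_s(u)$ implies $m>u$ when $\phi_s$ is weakly increasing, and in addition $M\ge\phi_s(u)$ implies $m\ge u$ when $\phi_s$ is strictly increasing. Applied in each $s\in S$, this shows that (a)(ii) gives (P1) and that (b)(i) gives (P2).

If $\phi_s$ is convex and strictly increasing, then $M\ge\phi_s(m)$. So $m\ge u$ implies $M\ge\phi_s(u)$, and $m>u$ implies $M>\phi_s(u)$. This gives (P3) and (P4).

Under (b)(ii), nothing is weakly dominated after the transformation, so (P2) holds. Under (a)(i), if $\phi_s$ is constant for some $s\in S$, then nothing is strictly dominated after the transformation. Otherwise $S$ is a singleton $\{s\}$, so $\NSD(X,S,U)$ consists of the maximisers of $U(\cdot,s)$, and these also maximise $\phi_s(U(\cdot,s))$. So (P1) holds. \qed

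\section{Proof of necessity in Theorem~\ref{thm}(a) and (b)}
\label{app:exp}

Assume (P1) or (P2), so that (E) holds. By \eqref{eq:monE}, $\Phi_s(u)$ depends on $u$ only through $u_s$, and is a weakly increasing function $\phi_s$ of it. If at least two of these functions are non-constant, then every case $s$ has a partner $t\ne s$ with $\phi_t$ non-constant, so all of them are concave by Proposition~\ref{prop}. This proves (a).

For (b), assume (P2) and suppose that some $\phi_t$ is non-constant, say $\phi_t(v)<\phi_t(v')$. Take any $s\ne t$ and any reals $u>u'$, and consider two objects $x$ and $y$ paying $(u,v)$ and $(u',v')$ in the contemplated cases $(s,t)$. Being uniquely best in case $s$, $x$ is not weakly dominated. By (P2), $y$ does not weakly dominate $x$ after the transformation, which requires $\phi_s(u)>\phi_s(u')$. Thus $\phi_s$ is strictly increasing for every $s\ne t$. Repeating the argument with one such $s$ in the role of $t$ shows that $\phi_t$ is strictly increasing too. All the functions are then concave by the previous paragraph. \qed

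\section{Proof of necessity in Theorem~\ref{thm}(c)}
\label{app:con}

Assume (P3) or (P4), so that (C) holds. Define $\phi_s(r):=\Phi_s(r,\dots,r)$, and let $\overline\Phi$ be the $(\phi_s)_{s\in\Cases}$-case-wise transformation. By \eqref{eq:monC}, each $\phi_s$ is strictly increasing, and
\begin{equation}
\label{eq:sandwich}
\phi_s(u_s-\varepsilon)<\Phi_s(u)<\phi_s(u_s+\varepsilon)
\quad\text{for all $u\in\R^\Cases$, $s\in\Cases$ and $\varepsilon>0$.}
\end{equation}

We claim that $\overline\Phi$ also satisfies (C). Let $z$ be strictly dominated in $(X,S,U)$. Form $V$ from $U$ by adding $\varepsilon$ to every payoff of $z$ and subtracting $\varepsilon$ from every payoff of the other objects. This lowers each advantage \eqref{eq:advantage} by at most $2\varepsilon$, so for small $\varepsilon>0$, $z$ is still strictly dominated under $V$. By (C), some mixture weakly dominates $z$ under $\Phi\circ V$. By \eqref{eq:sandwich}, for all $s\in S$ and $x\ne z$,
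\[
\phi_s(U(x,s))>\Phi_s(V(x,\cdot))
\qquad\text{and}\qquad
\phi_s(U(z,s))<\Phi_s(V(z,\cdot)).
\]
So the same mixture weakly dominates $z$ under $\overline\Phi\circ U$, proving the claim.

Proposition~\ref{prop}, applied to $\overline\Phi$, now shows that each $\phi_s$ is convex, and therefore continuous. Letting $\varepsilon\to0$ in \eqref{eq:sandwich} yields $\Phi=\overline\Phi$. \qed

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Battigalli, P., Cerreia-Vioglio, S., Maccheroni, F., \& Marinacci, M. (2016). A note on comparative ambiguity aversion and justifiability. \emph{Econometrica, 84}(5), 1903--1916.
\item Curello, G., Sinander, L., \& Whitmeyer, M. (2026). \emph{The comparative statics of dominance.} arXiv:2512.15341, version of 12 August 2026.
\item Debreu, G., \& Koopmans, T. C. (1982). Additively decomposed quasiconvex functions. \emph{Mathematical Programming, 24}, 1--38.
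\item Pratt, J. W. (1964). Risk aversion in the small and in the large. \emph{Econometrica, 32}(1--2), 122--136.
\item Quah, J. K.-H., \& Strulovici, B. (2012). Aggregating the single crossing property. \emph{Econometrica, 80}(5), 2333--2348.
\item Rudin, W. (1976). \emph{Principles of mathematical analysis} (3rd ed.). McGraw-Hill.
\item Sierpi\'nski, W. (1920). Sur les fonctions convexes mesurables. \emph{Fundamenta Mathematicae, 1}, 125--128.
\item Weinstein, J. (2016). The effect of changes in risk attitude on strategic behavior. \emph{Econometrica, 84}(5), 1881--1902.
\item Yaari, M. E. (1977). A note on separability and quasiconcavity. \emph{Econometrica, 45}(5), 1183--1186.
\end{list}

\end{document}
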